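# A short proof of Morita's classification of symmetric pairs via diagram automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morita classified the semisimple symmetric pairs for which his cohomological obstruction to compact Clifford–Klein forms vanishes. His proof runs through Berger's list of symmetric pairs. We give a short proof that uses neither that list nor any table of degrees of invariants. We show directly that, for an irreducible pair, the obstruction vanishes exactly when the isotropy algebra has a compact Cartan subalgebra or the complexified involution is a diagram automorphism.

## 1. Introduction

Let $\mathfrak g_0$ be a real semisimple Lie algebra, let $\sigma$ be an automorphism with $\sigma^2=1$, and put $\mathfrak h_0=\mathfrak g_0^\sigma$. Choose a Cartan involution $\theta$ commuting with $\sigma$, and put $\mathfrak k_H=\mathfrak h_0^\theta$. The pair $(\mathfrak g_0,\mathfrak h_0)$ is *irreducible* if $\mathfrak g_0$ is simple, or is the sum of two simple ideals exchanged by $\sigma$. Every pair is a direct sum of irreducible ones. Rank always means complex rank.

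**Theorem 1** (Morita [M4, Theorem 1.3]). *The following are equivalent.*

**(A)** *The natural map $H^\bullet(\mathfrak g_0,\mathfrak h_0;\mathbb R)\to H^\bullet(\mathfrak g_0,\mathfrak k_H;\mathbb R)$ is injective.*

**(B)** *The pair $(\mathfrak g_0,\mathfrak h_0)$ is isomorphic to a direct sum of pairs of the following types:*

- **(B-1)** $(\mathfrak l,\mathfrak l)$, *with $\mathfrak l$ simple;*
- **(B-2)** $(\mathfrak l\oplus\mathfrak l,\Delta\mathfrak l)$, *with $\mathfrak l$ simple;*
- **(B-3)** $(\mathfrak l_{\mathbb C},\mathfrak l)$, *with $\mathfrak l$ a real form of a complex simple Lie algebra;*
- **(B-4)** *irreducible pairs $(\mathfrak g',\mathfrak h')$ with $\operatorname{rank}\mathfrak h'=\operatorname{rank}\mathfrak k_{H'}$;*
- **(B-5)** $(\mathfrak{sl}(2n+1,\mathbb C),\mathfrak{so}(2n+1,\mathbb C))$ *for $n\ge1$,* $(\mathfrak{sl}(2n,\mathbb C),\mathfrak{sp}(n,\mathbb C))$ *for $n\ge2$,* $(\mathfrak{so}(2n,\mathbb C),\mathfrak{so}(2n-1,\mathbb C))$ *for $n\ge3$, and* $(\mathfrak e_{6,\mathbb C},\mathfrak f_{4,\mathbb C})$.

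When (A) fails, no compact manifold is locally modelled on the corresponding symmetric space; see [M1] and [M4, Fact 1.1].

### Previous work

Theorem 1 was announced with an outline of proof in [M2], and a simplified proof appeared in [M4]. That proof has four ingredients.

1. A criterion for (A) in terms of $\theta$-anti-invariant primitive elements. It is derived in [M3] from H. Cartan's model of relative cohomology and a spectral sequence.
2. A table of the degrees of these primitive elements for all real simple Lie algebras.
3. Berger's classification [Be]. It yields a 44-row table of pairs outside (B), which are then excluded by several tests.
4. Explicit invariants for the pairs in (B-5), including a computation of Takeuchi [Ta] for $(\mathfrak e_6,\mathfrak f_4)$.

I know of no simpler proof in the literature. The papers [Th, M5, KMT] give other obstructions to compact quotients. Morita remarks in [M4, §1] that his proof explains neither why the list (B) is so simple nor why the pairs in (B-5) are all complex.

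### What is new

Write $\mathfrak g\supset\mathfrak h\supset\mathfrak m$ for the complexifications of $\mathfrak g_0\supset\mathfrak h_0\supset\mathfrak k_H$, and extend $\sigma$ and $\theta$ complex linearly. Call $\sigma$ a *diagram automorphism* if it preserves a Cartan subalgebra of $\mathfrak g$ and permutes some set of simple root vectors $\{e_\alpha\}_{\alpha\in\Pi}$ for it. The identity is allowed.

**Theorem 2.** *An irreducible pair satisfies* (A) *if and only if*

**(C)** $\operatorname{rank}\mathfrak h=\operatorname{rank}\mathfrak m$, *or $\sigma$ is a diagram automorphism of $\mathfrak g$.*

We prove Theorem 2 in §§3–4 and read off Theorem 1 in §5. This also answers Morita's two questions. The pairs in (B-5) are the foldings of Dynkin diagrams by an involution, and their real forms already belong to (B-4).

The main new step is §3. We show that (A) forces a conjugacy property, and we test that property on two adjacent Weyl chambers. This replaces the case analysis.

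None of the ingredients 1–4 is used. Beyond standard structure theory, we need only Chevalley's theorem on invariants and Cartan's model, on both of which the earlier proof also rests. The only classification we use is that of Dynkin diagrams, with their symmetries and foldings.

## 2. Notation and classical tools

### Roots

The compact form $\mathfrak u=\mathfrak g_0^\theta\oplus\sqrt{-1}\,\mathfrak g_0^{-\theta}$ of $\mathfrak g$ is stable under $\sigma$ and $\theta$. Every ideal of $\mathfrak g$ is the complexification of an ideal of $\mathfrak u$. Hence every $\theta$-stable ideal of $\mathfrak g$ is the complexification of an ideal of $\mathfrak g_0$. For an irreducible pair, therefore, no nonzero proper ideal of $\mathfrak g$ is stable under both $\sigma$ and $\theta$.

Let $\tau$ be an involution of a compact Lie algebra, and let $\mathfrak b$ be maximal abelian in its fixed algebra. Then the centralizer $\mathfrak c$ of $\mathfrak b$ is maximal abelian. Indeed, $\mathfrak c=\mathfrak b\oplus\mathfrak c^{-\tau}$, so $[\mathfrak c,\mathfrak c]\subset\mathfrak b$ is central in the reductive algebra $\mathfrak c$, and hence is zero.

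Applying this twice in $\mathfrak u$ and complexifying, we obtain Cartan subalgebras
$$\mathfrak s\subset\mathfrak m,\qquad \mathfrak t=Z_{\mathfrak h}(\mathfrak s)\subset\mathfrak h,\qquad \mathfrak j=Z_{\mathfrak g}(\mathfrak t)\subset\mathfrak g .$$
They are stable under $\sigma$ and $\theta$, with $\mathfrak t=\mathfrak j^\sigma$ and $\mathfrak s=\mathfrak t^\theta$. Weyl chambers are always open and are taken inside $\sqrt{-1}\,\mathfrak u$.

No root of $\mathfrak h$ vanishes on $\mathfrak s$, so $\mathfrak s$ meets a chamber of $\mathfrak h$. Likewise $\mathfrak t$ meets a chamber of $\mathfrak g$. Thus the root system of $(\mathfrak g,\mathfrak j)$ has a $\sigma$-stable base.

Let $W$ and $W_{\mathfrak h}$ be the Weyl groups of $(\mathfrak g,\mathfrak j)$ and $(\mathfrak h,\mathfrak t)$. An element of $W_{\mathfrak h}$ is induced by a product of automorphisms $\exp\operatorname{ad}X$ with $X\in\mathfrak h$. This product normalizes $\mathfrak t$, hence also $\mathfrak j$, and so it induces an element of $W$. Since $\mathfrak t$ contains regular elements of $\mathfrak g$, this identifies $W_{\mathfrak h}$ with a subgroup of $W$. That subgroup commutes with $\sigma$.

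For a base $\Pi$, let $z_\Pi$ be the sum of the positive coroots, so that $\alpha(z_\Pi)=2$ for all $\alpha\in\Pi$. If $\Pi$ is $\sigma$-stable, then $z_\Pi\in\mathfrak t$.

Call a root $\alpha$ *odd* if $\sigma$ acts as $-1$ on $\mathfrak g_\alpha$. In that case $\sigma\alpha=\alpha$, and $-\alpha$ is odd too. If a $\sigma$-stable base contains no odd root, we can choose simple root vectors with $\sigma e_\alpha=e_{\sigma\alpha}$, so $\sigma$ is a diagram automorphism.

### Invariants and cohomology

For a complex reductive Lie algebra $\mathfrak a$, let $R_{\mathfrak a}=(S\mathfrak a^*)^{\mathfrak a}$ be its algebra of invariant polynomials.

**Chevalley's theorem** [Bo, Ch. VIII, §8, no. 3]. *Restriction to a Cartan subalgebra identifies $R_{\mathfrak a}$ with the Weyl group invariants. This is a polynomial algebra on homogeneous generators.*

Choose any algebraically independent homogeneous generators $p_1,\dots,p_r$ of $R_{\mathfrak g}$. For $\mathfrak a=\mathfrak h$ or $\mathfrak m$, form the Koszul complex
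$$K(\mathfrak a)=R_{\mathfrak a}\otimes\Lambda(u_1,\dots,u_r),\qquad d|_{R_{\mathfrak a}}=0,\qquad du_i=p_i|_{\mathfrak a}.$$

**Cartan's theorem** ([Ca]; [GHV, Ch. VIII, Theorem IV and Ch. X, Proposition IV]). *There are isomorphisms $H^\bullet(\mathfrak g,\mathfrak a;\mathbb C)\cong H(K(\mathfrak a))$, compatible with restriction from $\mathfrak h$ to $\mathfrak m$.*

The compatibility is visible in the construction. The isomorphism comes from two quasi-isomorphisms
$$(\Lambda(\mathfrak g/\mathfrak a)^*)^{\mathfrak a}\longrightarrow(S\mathfrak a^*\otimes\Lambda\mathfrak g^*)^{\mathfrak a}\longleftarrow K(\mathfrak a).$$
The first is the inclusion. The second is the $R_{\mathfrak a}$-algebra map sending each $u_i$ to the restriction of a fixed element of $(S\mathfrak g^*\otimes\Lambda\mathfrak g^*)^{\mathfrak g}$.

Thus (A) says that the restriction map $K(\mathfrak h)\to K(\mathfrak m)$ is injective on cohomology.

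## 3. Necessity: (A) implies (C)

Assume (A) throughout this section. The idea of testing (A) on characteristic classes goes back to Kobayashi–Ono [KO] and Morita [M1, M3]. We use it to obtain a statement about orbits.

**Lemma 3.** *If $x\in\mathfrak t$ and $\theta x\in Wx$, then $\theta x\in W_{\mathfrak h}x$.*

*Proof.* Suppose not. Invariants of a finite group separate its orbits, so some homogeneous $f\in R_{\mathfrak h}$ has $f(x)\ne f(\theta x)$. Choose $f$ of least degree. After replacing $f$ by $f-f\circ\theta$, we may also assume that $f|_{\mathfrak m}=0$.

The cocycle $f\in K(\mathfrak h)$ then restricts to zero, so by (A) it is a coboundary. This means that
$$f=\sum_i q_i\,p_i|_{\mathfrak h},$$
with homogeneous $q_i\in R_{\mathfrak h}$ of degree less than $\deg f$. Each $q_i$ takes the same value at $x$ and $\theta x$, by minimality. So does each $p_i$, because $\theta x\in Wx$. Hence $f(x)=f(\theta x)$, a contradiction. ∎

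For a base $\Pi$, let $\theta_\Pi$ be the unique element of the coset $W\theta\subset GL(\mathfrak j)$ that preserves $\Pi$. Equivalently, it is the unique element of $W\theta$ that fixes $z_\Pi$. By uniqueness,
$$\theta_{w\Pi}=w\,\theta_\Pi\,w^{-1}\qquad(w\in W).\tag{1}$$

**Lemma 4.** *If $\Pi$ is $\sigma$-stable, then $\theta_\Pi\in W_{\mathfrak h}\theta$, and $\theta_\Pi$ fixes every odd root in $\Pi$.*

*Proof.* The first assertion is Lemma 3 for $x=z_\Pi$.

Let $\alpha\in\Pi$ be odd. The base $\Pi'=s_\alpha\Pi$ is also $\sigma$-stable, and every root other than $\pm\alpha$ has the same sign on $z_\Pi$ and $z_{\Pi'}$. Since $\pm\alpha$ are odd, every root of $\mathfrak h$ is the restriction of a root other than $\pm\alpha$. So $z_\Pi$ and $z_{\Pi'}$ lie in the same chamber $D$ of $\mathfrak h$.

Both $\theta_\Pi$ and $\theta_{\Pi'}$ lie in $W_{\mathfrak h}\theta$, and each fixes a point of $D$. So both preserve $D$. As $W_{\mathfrak h}$ acts simply transitively on the chambers of $\mathfrak h$, they are equal. Hence $\theta_\Pi$ fixes $z_\Pi-z_{\Pi'}=2\alpha^\vee$, and so it fixes $\alpha$. ∎

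*Proof that* (A) *implies* (C). Suppose that the pair is irreducible and that (C) fails. Fix a $\sigma$-stable base $\Pi$. Since $\sigma$ is not a diagram automorphism, $\Pi$ contains an odd root $\alpha$.

By Lemma 4, $\theta\alpha\in W\alpha$. So the simple ideal containing $\mathfrak g_\alpha$ is stable under $\theta$ as well as $\sigma$. By irreducibility, $\mathfrak g$ is simple.

Next, $\theta_\Pi$ is nontrivial on $\mathfrak t$. To see this, write $\theta_\Pi=v\theta$ with $v\in W_{\mathfrak h}$. If $v\theta$ were trivial on $\mathfrak t$, then $v$ would fix $\mathfrak s$ pointwise. Since $\mathfrak s$ meets a chamber of $\mathfrak h$, this gives $v=1$. Then $\mathfrak s=\mathfrak t^\theta=\mathfrak t$, contrary to the failure of (C).

Thus $\theta_\Pi$ is a symmetry of the connected Dynkin diagram of $\mathfrak g$ that commutes with $\sigma$ and differs from both $1$ and $\sigma$. A connected Dynkin diagram with a nontrivial symmetry is simply laced, and its symmetry group is $S_2$ or $S_3$. In these groups an element of order two commutes only with itself and $1$. So $\sigma$ is trivial on $\mathfrak j$, and *every* base is $\sigma$-stable.

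Choose $\beta\in\Pi$ with $\theta_\Pi\beta\ne\beta$. The root system is irreducible and simply laced, so $\alpha=w\beta$ for some $w\in W$. The odd root $\alpha$ belongs to the base $w\Pi$, and by (1) it is moved by $\theta_{w\Pi}$. This contradicts Lemma 4. ∎

## 4. Sufficiency: (C) implies (A)

The next lemma is known; see for example [E, Lemma 4.7]. We include a uniform proof, adapted from the usual induction on dominant weights in the proof of Chevalley's theorem [Hu, §23.1].

**Lemma 5.** *If $\sigma$ is a diagram automorphism, then restriction $R_{\mathfrak g}\to R_{\mathfrak h}$ is surjective.*

*Proof.* Here $\theta$ plays no role. So let $\mathfrak j$, $\Pi$ and $\{e_\alpha\}$ be as in the definition of a diagram automorphism. Then $\mathfrak t=\mathfrak j^\sigma$ contains the regular element $z=z_\Pi$, so it is a Cartan subalgebra of $\mathfrak h$. As before, $W_{\mathfrak h}\subset W$. Use $z$ to define the positive roots of $\mathfrak h$.

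Let $L\subset\mathfrak t^*$ be the set of restrictions of integral weights of $\mathfrak g$. Fix $k\geq1$, and for $\lambda\in L$ put
$$a_\lambda=\sum_{w\in W_{\mathfrak h}}(w\lambda)^k .$$
The lattice $L$ is Zariski dense in $\mathfrak t^*$, so the powers $\lambda^k$ span $S^k\mathfrak t^*$. Hence the $a_\lambda$ with $\lambda$ dominant for $\mathfrak h$ span $(S^k\mathfrak t^*)^{W_{\mathfrak h}}$. By Chevalley's theorem, it suffices to show that each of them is the restriction of a $W$-invariant polynomial.

We first show that a dominant $\lambda\in L$ is the restriction of a dominant integral weight $\tilde\lambda$ of $\mathfrak g$. The fundamental weights satisfy $\varpi_{\sigma\alpha}|_{\mathfrak t}=\varpi_\alpha|_{\mathfrak t}$. So $\lambda$ is the restriction of some $\tilde\lambda=\sum n_\alpha\varpi_\alpha$, where $n_\alpha\in\mathbb Z$ and $\alpha$ runs over representatives of the $\sigma$-orbits in $\Pi$. The nonzero vector $e_\alpha+e_{\sigma\alpha}$ lies in $\mathfrak h$, so $\alpha|_{\mathfrak t}$ is a positive root of $\mathfrak h$. Its coroot is a positive multiple of the orthogonal projection of $\alpha^\vee$ to $\mathfrak t$, hence of $\alpha^\vee+\sigma\alpha^\vee$. Evaluating $\lambda$ on this coroot gives $n_\alpha\ge0$, as required.

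Now induct on the nonnegative integer $\lambda(z)=\tilde\lambda(z)$. Consider the $W$-invariant polynomial
$$F=\sum_{\nu\in W\tilde\lambda}\nu^k .$$
Split $W\tilde\lambda$ into $W_{\mathfrak h}$-orbits. In each orbit choose a representative $\nu$ with $\nu|_{\mathfrak t}$ dominant, taking $\tilde\lambda$ for its own orbit. Each orbit contributes a positive multiple of $a_{\nu|_{\mathfrak t}}$ to $F|_{\mathfrak t}$.

If $\nu\ne\tilde\lambda$, then $\tilde\lambda-\nu$ is a nonempty sum of simple roots, so $\nu(z)<\lambda(z)$. Thus $F|_{\mathfrak t}$ is a positive multiple of $a_\lambda$ plus terms covered by the induction hypothesis. ∎

*Proof that* (C) *implies* (A). Suppose first that $\operatorname{rank}\mathfrak h=\operatorname{rank}\mathfrak m$, so that $\mathfrak t\subset\mathfrak m$. Restricting to $\mathfrak t$ and averaging over $W_{\mathfrak h}$ defines a map $R_{\mathfrak m}\to R_{\mathfrak h}$. This map is an $R_{\mathfrak h}$-linear left inverse of restriction. It therefore extends to a chain map that is a left inverse of $K(\mathfrak h)\to K(\mathfrak m)$, which proves (A). This is the algebraic form of the splitting principle.

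Suppose next that $\sigma$ is a diagram automorphism. By Lemma 5, the $p_i|_{\mathfrak h}$ generate the graded polynomial algebra $R_{\mathfrak h}$. Renumber them so that the first $s$ form a minimal generating set; these are then algebraically independent. For $j>s$, subtract from $p_j$ a polynomial in $p_1,\dots,p_s$ that is homogeneous of the same degree and has the same restriction. With these new generators of $R_{\mathfrak g}$, we have $p_j|_{\mathfrak h}=0$ for $j>s$.

For both $\mathfrak a=\mathfrak h$ and $\mathfrak a=\mathfrak m$, it follows that
$$H(K(\mathfrak a))=H\big(R_{\mathfrak a}\otimes\Lambda(u_1,\dots,u_s)\big)\otimes\Lambda(u_{s+1},\dots,u_r).$$
For $\mathfrak a=\mathfrak h$, the first factor is $\mathbb C\cdot1$, because it is the cohomology of the Koszul complex of a polynomial ring on its variables. For $\mathfrak a=\mathfrak m$, the class of $1$ is still nonzero, because the $p_i$ have no constant term. Restriction is the identity on the second factor, so it is injective. ∎

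This completes the proof of Theorem 2.

## 5. Proof of Theorem 1

By the Künneth formula, the map in (A) for a direct sum is the tensor product of the maps for the summands. So (A) holds if and only if it holds for each summand. By Theorem 2, it remains to check that an irreducible pair satisfies (C) exactly when it is of one of the types (B-1)–(B-5). The first alternative in (C) is (B-4), so we need only consider diagram automorphisms.

Up to conjugacy, the diagram automorphisms of order two of complex simple Lie algebras are the standard foldings [K, §§7.9–7.10, 8.3]. The algebras and their fixed subalgebras have types
$$A_{2n}\supset B_n,\qquad A_{2n-1}\supset C_n,\qquad D_n\supset B_{n-1},\qquad E_6\supset F_4. \tag{2}$$
These are exactly the pairs in (B-5).

If $\sigma=1$, the pair is of type (B-1), and (C) holds. Otherwise there are three possibilities.

1. **The algebra $\mathfrak g_0$ is not simple, or it is complex simple and $\sigma$ is antilinear.** These are the types (B-2) and (B-3). Here $\sigma$ moves every simple ideal of $\mathfrak g$. So no root is odd, and (C) holds.

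2. **The algebra $\mathfrak g_0$ is complex simple and $\sigma$ is complex linear.** Then $\mathfrak g\cong\mathfrak g_0\oplus\overline{\mathfrak g_0}$, with $\sigma$ acting on each summand. So $\sigma$ is a diagram automorphism of $\mathfrak g$ if and only if it is one of $\mathfrak g_0$. By (2), this gives exactly (B-5).

3. **The algebra $\mathfrak g$ is simple.** If $\sigma$ is a diagram automorphism, then by (2) the algebra $\mathfrak h$ is simple and its Dynkin diagram has no nontrivial symmetry. But $\theta$ preserves a chamber of $\mathfrak h$, namely one that meets $\mathfrak s$. So $\theta$ is trivial on $\mathfrak t$, and the pair is already of type (B-4).

Hence (C) and (B) agree for irreducible pairs. This proves Theorem 1. ∎

## References

[Be] M. Berger, *Les espaces symétriques noncompacts*, Ann. Sci. École Norm. Sup. (3) 74 (1957), 85–177.

[Bo] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 7–9*, Springer, 2005.

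[Ca] H. Cartan, *La transgression dans un groupe de Lie et dans un espace fibré principal*, Colloque de topologie (espaces fibrés), Bruxelles, 1950, 57–71.

[E] M. Elkner, *On involutions of minuscule Kirillov algebras induced by real structures*, arXiv:2411.16270.

[GHV] W. Greub, S. Halperin and R. Vanstone, *Connections, Curvature, and Cohomology*, Vol. III, Academic Press, 1976.

[Hu] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[K] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[KMT] F. Kassel, Y. Morita and N. Tholozan, *Compact quotients of homogeneous spaces and homotopy theory of sphere bundles*, arXiv:2601.05857.

[KO] T. Kobayashi and K. Ono, *Note on Hirzebruch's proportionality principle*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 37 (1990), 71–87.

[M1] Y. Morita, *A topological necessary condition for the existence of compact Clifford–Klein forms*, J. Differential Geom. 100 (2015), 533–545.

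[M2] Y. Morita, *Semisimple symmetric spaces without compact manifolds locally modelled thereon*, Proc. Japan Acad. Ser. A Math. Sci. 91 (2015), 29–33.

[M3] Y. Morita, *Proof of Kobayashi's rank conjecture on Clifford–Klein forms*, arXiv:1705.06544.

[M4] Y. Morita, *Semisimple symmetric spaces that do not model any compact manifold*, J. Lie Theory 29 (2019), 493–510; arXiv:1811.01495.

[M5] Y. Morita, *A cohomological obstruction to the existence of compact Clifford–Klein forms*, arXiv:1601.07359.

[Ta] M. Takeuchi, *On Pontrjagin classes of compact symmetric spaces*, J. Fac. Sci. Univ. Tokyo Sect. I 9 (1962), 313–328.

[Th] N. Tholozan, *Volume and non-existence of compact Clifford–Klein forms*, arXiv:1511.09448.
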